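# MINIMAL LENGTH SIGNALS IN REDSHIFTED NEUTRINOS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the minimal length oscillation probability of Sprenger, Nicolini and Bleicher to expanding and static space-times, to all orders in the minimal length. For a wide class of generalised uncertainty principles we prove an optimal, energy-independent lower bound on the oscillation phase. The predicted freezing of cosmic neutrino flavour therefore does not survive redshift: for a diffuse flux from $z\ge0.1$ and energies up to 1 EeV, the transition probabilities are standard to within $10^{-6}$, whatever the minimal length. The signature that replaces freezing is a redshift-dependent endpoint of the spectrum. If KM3-230213A comes from $z\ge0.01$, this endpoint gives $\ell^{-1}>39$ PeV in the original model.

## 1. Introduction

Many approaches to Quantum Gravity imply that no wave can be shorter than some minimal length $\ell$. A generalised uncertainty principle (GUP) describes this without reference to a fundamental theory [1]. The momentum of a particle remains unbounded, while its wave number saturates.

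Sprenger, Nicolini and Bleicher [2,3] applied this idea to neutrinos. In flat space-time they obtained the oscillation phase
$$
\phi_{ij}=\frac{\Delta m^2_{ij}L}{2E}\,e^{-\ell^2E^2}. \tag{1}
$$
They concluded that galactic and extra-galactic neutrinos above the fundamental scale keep the flavour composition of their source. We call this effect freezing. From MINOS data they found $\ell^{-1}\gtrsim10$ GeV. Later studies treat wave packets [4], coherence lengths and non-standard interactions [5], and matter effects [6], with the deformation taken at leading order. To our knowledge, the effect of redshift on freezing has not been examined.

A simple estimate suggests that it matters. The standard phase of a cosmic neutrino can be of order $10^{15}$. To cancel such a number, Eq. (1) needs a wave number that agrees with its limiting value to about fifteen digits. Even a very small stretching of the wave destroys this agreement. In this paper we turn the estimate into sharp inequalities and determine which signature remains.

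Section 2 defines the class of models and derives their redshift law, and section 3 recalls the standard oscillation formulae. The bound on the phase is proved in section 4. Its consequences for the flavour composition and the energy spectrum are the subject of sections 5 and 6, and section 7 concludes.

## 2. Model

As in the derivation of Eq. (1) in [3], we need only the position and momentum along the direction of motion. They obey
$$
[\hat x,\hat p]=\mathrm{i}F(\hat p),\qquad F(p)=1+f(p^2). \tag{2}
$$
The wave number $k$, which is conjugate to $x$, and the frequency $\omega$ are [3,7]
$$
k=g(p)=\int_0^p\frac{dp'}{F(p')},\qquad \omega=g(E),\qquad E^2=p^2+m^2. \tag{3}
$$
We call $f$ *admissible* if it is smooth on $[0,\infty)$, non-negative and not identically zero, and if
$$
f(0)=0,\qquad f(s)/s\ \text{ is non-decreasing.} \tag{4}
$$
This includes every convex $f$ with the other listed properties. Since $F$ then grows at least quadratically, $K=g(\infty)$ is finite. The minimal position uncertainty is $\Delta x_0=\pi/(2K)$ [8].

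Both choices mentioned in [2] are admissible. The *quadratic model* $f=\beta p^2$ has $\Delta x_0=\sqrt\beta$. The *exponential model* $f=e^{\ell^2p^2}-1$, which leads to Eq. (1), has $g(p)=K\,\mathrm{Erf}(\ell p)$ and $\Delta x_0=\sqrt\pi\,\ell$. Unless stated otherwise, $f$ is any admissible function.

Oscillations will be governed by
$$
u(k)=\frac{1}{pF(p)},\qquad p=g^{-1}(k),\qquad u(K)=0. \tag{5}
$$
Because $g$ is concave with $g'(0)=1$, both factors of $k\,u(k)=g'(p)\cdot g(p)/p$ are non-increasing and at most one. Hence, for $0<k<K$,
$$
k\,u(k)\le1,\qquad -k\,u'(k)\ge u(k)>0. \tag{6}
$$

At fixed minimal length the quadratic model is extremal. With $\vartheta=k\Delta x_0\in(0,\pi/2)$, every admissible $f$ satisfies
$$
F(p)\le\frac1{\cos^2\vartheta},\qquad p\,\Delta x_0\le\tan\vartheta, \tag{7}
$$
with equality in the quadratic model.

To see this, fix $p$ and put $b=f(p^2)/p^2$. If $b=0$, then $F(p)=1$ and $p=k$, and Eq. (7) is immediate. Otherwise Eq. (4) gives $F(p')\le1+bp'^2$ for $p'\le p$, and the reverse inequality for $p'\ge p$. Integrating $1/F$ over these two ranges, with $\theta=\arctan(\sqrt b\,p)$, we find
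$$
k\ge\frac{\theta}{\sqrt b},\qquad K-k\le\frac{\pi/2-\theta}{\sqrt b}.
$$
Thus $K/k\le\pi/(2\theta)$, which means $\theta\le\vartheta$. It follows that $F(p)=1/\cos^2\theta\le1/\cos^2\vartheta$. Moreover $p=\tan\theta/\sqrt b\le k\tan\theta/\theta\le k\tan\vartheta/\vartheta$, which completes the proof.

Equation (7) implies
$$
k\,u(k)\ge S(k/K),\qquad S(\xi)=\frac{\pi\xi}{2}\cot\frac{\pi\xi}{2}\,\cos^2\frac{\pi\xi}{2}\ \ge\ \Big(\frac\pi2\Big)^4\xi(1-\xi)^3. \tag{8}
$$
The function $S$ decreases from 1 to 0 on $[0,1]$. The last step is the classical inequality $\sin^3t\ge t^3\cos t$ at $t=\pi(1-\xi)/2$. It holds because $\sin t\,\cos^{-1/3}t$ has derivative $(2\cos^{2/3}t+\cos^{-4/3}t)/3$, which is at least one by the inequality of arithmetic and geometric means.

In the exponential model we also have $K-k=\int_p^\infty e^{-\ell^2p'^2}dp'\le e^{-\ell^2p^2}/(2\ell^2p)$, with asymptotic equality for large $p$. This reads
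$$
u(k)\ge\sqrt\pi\,\ell\,(1-k/K). \tag{9}
$$

We must now decide whether it is $k$ or $p$ that redshifts. Consider a spatially flat universe with scale factor $a(t)$ and comoving coordinate $\chi$. Any linear wave equation that is invariant under translations of $\chi$ conserves the comoving wave number, so
$$
a(t)\,g\big(p(t)\big)=\text{const}. \tag{10}
$$

The same law follows from the classical limit of Eq. (2), without specifying a Hamiltonian. Homogeneity means that $\dot\chi$ and $\dot p$ do not depend on $\chi$. In terms of the values at the source, the motion is then $\chi=\chi_s+X(p_s,t)$ and $p=P(p_s,t)$, with $P(0,t)=0$ by isotropy. Requiring $\{a\chi,p\}=F(p)$ at all times gives
$$
\frac{a}{a_s}F(p_s)\frac{\partial P}{\partial p_s}=F(P),
$$
which integrates to Eq. (10). The alternative rule $p\propto1/a$ would require $F(p_s)=F(a_sp_s/a)$ for all $p_s$, and hence $f=0$. The idea that expansion carries modes away from a short-distance cutoff is familiar from Kempf's work on inflation [9].

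In a static metric $ds^2=A^2dt^2-dl^2$, time translation invariance similarly conserves $A\omega$. In each case, local quantities refer to the observers singled out by the symmetry.

Equation (3) gives $\omega=k$ for $m=0$, so in the massless limit neutrinos follow ordinary light rays. In both geometries we can therefore write
$$
k(x)=k_{\max}\big(1-\epsilon(x)\big),\qquad k_{\max}<K. \tag{11}
$$
Here $x\in[0,L]$ is the proper length travelled and $k_{\max}$ is the largest wave number on the path. The redshift profile $\epsilon(x)\in[0,1)$ depends only on the geometry.

## 3. Neutrino Oscillations

As in [2,3], we consider propagation in vacuum and work to first order in the squared masses. With mixing matrix $U$, the transition probability is
$$
P_{\alpha\beta}=\sum_{i,j=1}^3U^*_{\alpha i}U_{\beta i}U_{\alpha j}U^*_{\beta j}\,e^{-\mathrm{i}\phi_{ij}}. \tag{12}
$$
Without a minimal length, $\phi_{ij}=\frac12\Delta m^2_{ij}\int dx/k$ (see [10] for the cosmological case). For cosmic neutrinos these phases average out, which leaves
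$$
\bar P_{\alpha\beta}=\sum_i|U_{\alpha i}|^2|U_{\beta i}|^2.
$$

We measure a departure from this prediction by $\Delta P=|\langle P_{\alpha\beta}\rangle-\bar P_{\alpha\beta}|$, where the brackets denote the average over the flux. The numbers $c_i=|U_{\alpha i}U_{\beta i}|$ satisfy $\sum c_i\le1$ by unitarity, and $\sum_{i\ne j}c_ic_j\le\frac23(\sum c_i)^2$. Therefore
$$
\Delta P\le\frac23\max_{i\ne j}\big|\langle e^{\mathrm{i}\phi_{ij}}\rangle\big|. \tag{13}
$$

## 4. Neutrino Oscillations with a Minimal Length and Redshift

In the expanding universe the mass eigenstates share the same $k$, and Eq. (3) gives $\omega_j=k+\frac12m_j^2u(k)$. In the static case they share the same $\omega$, and $k_j=\omega-\frac12m_j^2u(\omega)$. Either way, Eq. (12) holds with
$$
\phi_{ij}=\frac{\Delta m^2_{ij}}2\int_0^Lu\big(k(x)\big)\,dx. \tag{14}
$$
For the exponential model with $\epsilon\equiv0$ this is Eq. (1). From now on we fix a pair $i\ne j$ and write $\Phi=|\phi_{ij}|$ and $\mu=|\Delta m^2_{ij}|/2$.

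Our main result is that, for every admissible $f$, every minimal length and every energy,
$$
\boxed{\ \mu\int_0^LS\big(1-\epsilon(x)\big)\frac{dx}{k(x)}\ \le\ \Phi\ \le\ \mu\int_0^L\frac{dx}{k(x)}\ } \tag{15}
$$
The upper bound is the standard phase and follows from Eq. (6). The lower bound follows from Eq. (8), since $k/K<1-\epsilon$ and $S$ is decreasing.

Neither bound can be improved on any path. At fixed $k(x)$, the quadratic model approaches the lower one as $K\downarrow k_{\max}$ and the upper one as $K\to\infty$. The largest possible suppression of the phase is thus fixed by the geometry alone.

For a given model, Eq. (6) shows that $\Phi$ decreases strictly with $k_{\max}$. By monotone convergence, its infimum over all energies is
$$
\Phi_*=\mu\int_0^Lu\big(K(1-\epsilon(x))\big)\,dx. \tag{16}
$$
This is positive unless $\epsilon\equiv0$. The phase becomes small at high energy if and only if $\Phi_*$ is small, which is the exact criterion for freezing. Equations (8) and (9) give
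$$
\Phi_*\ge\frac{\pi^3}{16}\,|\Delta m^2_{ij}|\,\Delta x_0\int_0^L\epsilon^3\,dx\qquad\text{(all admissible } f), \tag{17}
$$
$$
\Phi_*\ge\frac{\sqrt\pi}{2}\,|\Delta m^2_{ij}|\,\ell\int_0^L\epsilon\,dx\qquad\text{(exponential model)}. \tag{18}
$$
As $\max\epsilon\to0$, these become asymptotic equalities for the quadratic and the exponential model respectively. The two models are therefore not equivalent at high energy.

Let us evaluate Eq. (18) at the benchmark $\ell^{-1}=1$ TeV of [2], using $\Delta m^2_{21}=7.4\times10^{-5}\,\mathrm{eV}^2$ and $|\Delta m^2_{31}|=2.5\times10^{-3}\,\mathrm{eV}^2$ [11]. Between the solar surface and the Earth $\epsilon\approx2\times10^{-6}$, and the largest $\Phi_*$ is a few times $10^{-3}$. Freezing remains possible on this baseline.

In the Galaxy the outcome is different. A flat rotation curve with $v=220$ km/s gives $\epsilon\simeq v^2\ln(r/r_s)$ on a radial path starting at $r_s$. From 4 kpc to 8 kpc we get $\int\epsilon\,dx=8.3\times10^{-7}$ kpc. Even the smallest phase then exceeds $8\times10^3$ at all energies.

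For a source at redshift $z$, let $E$ and $\omega=g(E)\le E$ denote the values on arrival. Along the path $k=(1+z')\omega$ and $|dx|=dz'/[(1+z')H(z')]$, where the Hubble rate $H$ is non-decreasing in $z'$. Equation (15) becomes
$$
\Phi\ge\frac{\mu D(z)}{\omega}\ge\frac{|\Delta m^2_{ij}|\,D(z)}{2E},\qquad
D(z)=\int_0^zS\Big(\frac{1+z'}{1+z}\Big)\frac{dz'}{(1+z')^2H(z')}. \tag{19}
$$
The distance $D$ increases with $z$ and contains neither $f$ nor $\ell$. From Eq. (8) and $(1+z')H(z')\le(1+z)H(z)$ we obtain
$$
D(z)\ge\frac{\pi^4}{64}\,\frac{z^4}{(1+z)^5H(z)}. \tag{20}
$$

Two of our assumptions can be relaxed. First, suppose that $\omega(E)$ is any increasing function, not necessarily $g(E)$. The phase then accumulates at the rate $\mu\,\omega'(E)/p$ and the group velocity is $\omega'(E)F(p)$, so Eq. (14) is unchanged. If this velocity never exceeds $V$, Eq. (10) gives $\epsilon(x)\ge1-e^{-H_0x/V}$. The right-hand sides of Eqs. (17) and (18), evaluated on this profile, remain lower bounds on $\Phi$.

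Second, keep Eq. (3) but allow any positive $F$. Equation (5) gives $dk/u=p\,dp$, and $\Phi=\mu\int u\,dk/(kH)$. The Cauchy–Schwarz inequality yields
$$
\Phi\ge\mu\,\frac{\big(\int dk/\sqrt{kH}\big)^2}{\int dk/u}\ge\frac{|\Delta m^2_{ij}|\,\omega\,z^2}{(1+z)H(z)\,(E_s^2-E^2)}, \tag{21}
$$
where $E_s$ is the emitted energy. No deformation of the form (2) can therefore suppress the phase exponentially in $E_s$.

## 5. Flavour Composition at the Earth

A large phase does not by itself imply averaging, because the saturation of $g$ maps a wide range of emitted energies to almost the same phase. We therefore bound the averages directly.

Let the universe contain matter, radiation and a cosmological constant, all with non-negative density. As a function of $n=\ln(1+z')$, $H^2$ is a non-negative combination of $1$, $e^{3n}$ and $e^{4n}$. Hence $\ln H$ is convex in $n$, with slope between 0 and 2. We put $N=\ln(1+z)$ and consider neutrinos arriving with $\omega\le E_1$, which includes all those with $E\le E_1$.

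For a *diffuse flux* from $z\ge z_1$, assume that at each emitted energy the look-back time $T$ has a unimodal probability density of height at most $1/R$. Thus $R$ measures the depth of the source population. For any emission spectrum,
$$
\big|\langle e^{\mathrm{i}\Phi}\rangle\big|\le\frac{64}{\pi^4}\,\frac{(1+z_1)^4}{z_1^3}\,\frac{E_1}{|\Delta m^2_{ij}|R}. \tag{22}
$$
For a *point source* at redshift $z$, assume that $\ln\omega$ has a unimodal density of height at most $1/\sigma$. Then
$$
\big|\langle e^{\mathrm{i}\Phi}\rangle\big|\le\Big(6+\frac4N\Big)\frac{2E_1}{\sigma\,|\Delta m^2_{ij}|\,D(z)}. \tag{23}
$$
Both bounds hold for all admissible $f$ and all minimal lengths. By linearity they extend to mixtures of such distributions.

The proofs use van der Corput's method [12]. If $\Phi(y)$ has slope of modulus $\lambda(y)>0$, an integration by parts gives
$$
\Big|\int_{y_1}^{y_2}e^{\mathrm{i}\Phi}dy\Big|\le\frac1{\lambda(y_1)}+\frac1{\lambda(y_2)}+\int_{y_1}^{y_2}\frac{|\lambda'|}{\lambda^2}\,dy. \tag{24}
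$$
For monotone $\lambda$ the right-hand side equals $2/\min\lambda$. A unimodal density can be written as $\rho=\int_0^{\max\rho}\mathbf 1_{\{\rho>s\}}\,ds$, where each set $\{\rho>s\}$ is an interval. It is thus enough to bound Eq. (24) on intervals within the support and to multiply by $\max\rho$.

To prove Eq. (22), fix the emitted wave number $k_s$ and put $w(r)=u(k_se^{-r})$, which is increasing. We have $\Phi=\mu\int_0^Nw(N-n)\,dn/H(n)$ and $dT=dN/H(N)$. Therefore
$$
\frac{d\Phi}{dT}=\mu\,w(0)+\mu\int_0^Nw'(r)\,\frac{H(N)}{H(N-r)}\,dr. \tag{25}
$$
The ratio of Hubble rates is at least one, and it is non-decreasing in $N$ because $\ln H$ is convex. So $d\Phi/dT$ is non-decreasing in $T$, and by Eq. (8)
$$
\frac{d\Phi}{dT}\ge\mu\,u(\omega)\ge\frac{\mu}{E_1}S\Big(\frac1{1+z_1}\Big)\ge\frac{\mu}{E_1}\Big(\frac\pi2\Big)^4\frac{z_1^3}{(1+z_1)^4}.
$$
The monotone case of Eq. (24) gives Eq. (22) for each $k_s$, and averaging over $k_s$ preserves the bound.

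To prove Eq. (23), put $y=\ln\omega$, $W(y)=u(e^y)$ and $h(n)=1/H(n)$. Then $W'\le-W$ by Eq. (6), and $0\le-h'\le2h$. Consequently
$$
\Phi(y)=\mu\int_0^NW(y+n)h(n)\,dn,\qquad \lambda=-\Phi'\ge\Phi .
$$
Here $\lambda$ need not be monotone. To control its variation, let $B(y)=\mu W(y+N)h(N)$. This function is decreasing, and $B\le\Phi/N$ because the integrand above decreases with $n$. Integrating by parts in $n$,
$$
\lambda'=-B'+\mu W'(y)h(0)+\mu\int_0^NW'(y+n)h'(n)\,dn\ \le\ 2\lambda-B'.
$$
The last expression is positive, so $|\lambda'|\le-\lambda'+2(2\lambda-B')$. With $\Phi_{1,2}=\Phi(y_{1,2})$ and $\lambda\ge\Phi$, the right-hand side of Eq. (24) is at most
$$
\frac2{\Phi_2}+2\int_{y_1}^{y_2}\frac{2\lambda-B'}{\Phi^2}\,dy.
$$
The two remaining integrals satisfy
$$
\int_{y_1}^{y_2}\frac{\lambda\,dy}{\Phi^2}=\frac1{\Phi_2}-\frac1{\Phi_1},
$$
$$
\int_{y_1}^{y_2}\frac{-B'\,dy}{\Phi^2}\le\frac{B(y_1)}{\Phi_1^2}+\int_{y_1}^{y_2}\frac{2B\lambda}{\Phi^3}\,dy\le\frac1{N\Phi_1}+\frac2N\Big(\frac1{\Phi_2}-\frac1{\Phi_1}\Big)\le\frac2{N\Phi_2}.
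$$
The total is at most $(6+4/N)/\Phi_2$. Since $\Phi_2\ge\mu D(z)/E_1$ by Eq. (19), Eq. (23) follows.

Table 1 evaluates Eqs. (13), (19), (20), (22) and (23) for $H_0=1.44\times10^{-33}$ eV and $\Omega_m=1-\Omega_\Lambda=0.315$ [13].

**Table 1.** Bounds for $E_1=1$ PeV, valid for every admissible model and every minimal length. The phase bound scales as $1/E_1$ and the bounds on $\Delta P$ as $E_1$.

| $z$ or $z_1$ | Smallest phase | $\Delta P$, diffuse ($R=100$ Mpc) | $\Delta P$, point source ($\sigma=1$) |
|---|---|---|---|
| 0.01 | $>3\times10^{5}$ | $<4\times10^{-7}$ | $<8\times10^{-4}$ |
| 0.1 | $>2\times10^{9}$ | $<6\times10^{-10}$ | $<2\times10^{-8}$ |
| 1 | $>6\times10^{11}$ | $<7\times10^{-12}$ | $<2\times10^{-11}$ |

Freezing would give $\Delta P$ of order one. These fluxes instead arrive with the standard averaged composition. In particular, the appearance of astrophysical tau neutrinos [14] is expected in these models too.

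## 6. Energy Spectrum with a Minimal Length

The redshift that removes the flavour signal produces a spectral one. Equation (10) reads $g(E)=g(E_s)/(1+z)<K/(1+z)$. Although the emitted energy is unbounded, the arrival energy is not:
$$
\ell E<\mathrm{Erf}^{-1}\Big(\frac1{1+z}\Big)\qquad\text{(exponential model)}, \tag{26}
$$
$$
E\,\Delta x_0<\tan\frac{\pi}{2(1+z)}\qquad\text{(all admissible } f). \tag{27}
$$
The second inequality uses Eq. (7). The two limits are approached as $E_s\to\infty$ in the exponential and the quadratic model respectively, so both are optimal.

The number of neutrinos is conserved, so those emitted above the fundamental scale accumulate just below the endpoint. In the exponential model with $z=1$ the endpoint lies at $0.477\,\ell^{-1}$, and everything emitted above $2\ell^{-1}$ arrives within 0.6% of it. Equation (22) covers this narrow component, whereas Eq. (23) need not. From an ideal point source it can arrive coherently, with the large phase of Eq. (16).

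A single event now bounds the minimal length. IceCube-170922A had $E>183$ TeV at 90% confidence and is associated, at about $3\sigma$, with TXS 0506+056 at $z=0.3365$ [15]. The 90% energy interval of KM3-230213A starts at 72 PeV [16]. Its source is unknown, so we show two assumptions for its redshift. Table 2 takes the published energies at face value. If a telescope measures $\omega$ rather than $E$, the bounds remain valid because $\omega\le E$.

**Table 2.** Lower bounds from Eqs. (26) and (27).

| Event | Redshift | $\ell^{-1}$, exponential model | $1/\Delta x_0$, all admissible $f$ |
|---|---|---|---|
| IceCube-170922A | $0.3365$ | 0.22 PeV | 76 TeV |
| KM3-230213A | $\ge0.01$ | 39 PeV | 1.1 PeV |
| KM3-230213A | $\ge0.1$ | 60 PeV | 10 PeV |

The value 39 PeV exceeds the MINOS bound of [3] by more than six orders of magnitude, and the benchmark of [2] by more than four. In the usual normalisation it means $\beta_0=(\ell M_{\rm Pl})^2<10^{23}$.

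For comparison, IceCube coherence data give $\beta_0\lesssim10^{30}$ [5], and MINOS gives $\beta_0\lesssim5\times10^{25}$ if the wave packets are $10^{-15}$ m wide [4]. Those papers implement the GUP differently, so the comparison is only indicative. Our limit is kinematic rather than an oscillation limit, and bounds from other systems, some of them stronger under other assumptions, are reviewed in [17].

## 7. Summary and Outlook

We have generalised the minimal length oscillation phase to redshifted neutrinos and found its optimal bounds, Eq. (15), over all admissible deformations. At high energy the phase tends to a constant that vanishes only in the absence of redshift. Freezing remains possible between the Sun and the Earth, but extra-galactic fluxes arrive with the standard flavour composition, up to the errors in Eqs. (22) and (23). The minimal length shows up instead as an endpoint and a pile-up in the spectrum.

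The cosmological results rest on Eq. (10), which follows from homogeneity and the validity of the deformed commutator at all times. A model that postulates $p\propto1/a$ must give up one of these in the form used here, for instance by making locality observer-dependent [18]. Our bounds do not apply to such models.

A redshift measurement for any source of 100 PeV neutrinos would remove the assumption on $z$ in Table 2. A search for the pile-up in the spectra of identified sources would be a natural next step, since the dependence of the endpoint on $z$ determines the function $g$.
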